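\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Profinite algebras and ordinal boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
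A variety of algebras is called standard if each of its topological algebras carried by a Stone space is profinite. Groups, rings, semigroups and distributive lattices are the classical examples, and Johnstone asked for a condition that is both necessary and sufficient. We attach to every variety of finite signature a tree of integer sequences, which records how fast translations can split an algebra, and we show that the variety is standard if and only if this tree is well-founded. Affine boundedness and finitely determined syntactic congruences both force the tree to have finite height.

Our main result is that no logically simpler criterion exists: the set of finite algebras generating a standard variety is $\Pi^1_1$-complete, already in one fixed signature. The problem was previously known to be undecidable. It follows that the ranks of standard finitely generated varieties are cofinal among the recursive ordinals, and that every arithmetical sufficient condition covers only a bounded part of this hierarchy. We obtain the same completeness for finitely based varieties of Boolean algebras with additional operations, and for recursively based varieties of non-associative rings. The latter construction also yields a locally nilpotent variety with a coalgebra that is not locally finite, which answers a question of Shestakov in the negative.
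\end{abstract}

\maketitle

\section{Introduction}

Every projective limit of finite discrete algebras is carried by a \emph{Stone space}, that is, by a compact Hausdorff space which is totally disconnected. For several classical structures the converse holds as well. It was proved for groups by van Dantzig \cite{vD36}, for rings by Anzai \cite{Anz43}, and for semigroups and distributive lattices by Numakura \cite{Num57}. Following \cite{NS18}, we call a variety \emph{standard} if all of its topological algebras on Stone spaces are profinite. Johnstone \cite[VI.2.6]{Joh82} asked which varieties are standard, and remarked that a simple necessary and sufficient condition seems hard to give. Two general sufficient conditions explain the classical theorems: having finitely determined syntactic congruences (FDSC), studied by Clark, Davey, Freese and Jackson \cite{CDFJ04}, and affine boundedness, introduced by Schneider and Zumbr\"agel \cite{SZ17}. The latter authors record the classification problem as open.

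In this paper we give a necessary and sufficient condition for varieties of finite signature, and we prove that its logical form cannot be improved. Both known conditions impose a fixed bound on the number of translations that have to be composed. We replace this number by an ordinal (Definition~\ref{def:bounded}) and show that a variety is standard if and only if it is bounded by some ordinal (Theorem~\ref{thm:criterion}). This is a purely algebraic condition, but it involves the well-foundedness of a tree, so one would hope for something simpler, at least for varieties generated by a finite algebra. Our main result rules this out: \emph{the set of finite algebras that generate a standard variety is $\Pi^1_1$-complete} (Theorem~\ref{thm:main}). Hence standardness is not equivalent to FDSC, to a recursively presented Mal'cev condition, or to any other arithmetical or hyperarithmetical property of the generating algebra. Each sufficient condition of this kind is confined below some recursive ordinal, whereas finite algebras exceed every recursive ordinal (Corollary~\ref{cor:hierarchy}). We prove the same completeness for varieties given by finitely many identities (Theorem~\ref{thm:based}) and for recursively based varieties of non-associative rings (Corollary~\ref{cor:rings}). As a by-product, the fundamental theorem of coalgebras can fail in a locally nilpotent variety (Corollary~\ref{cor:coalgebras}).

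The closest earlier results are two undecidability theorems. Jackson \cite[Theorem~6.1]{Jac08} showed that standardness is undecidable for finite sets of identities. Nurakunov and Stronkowski \cite[Theorem~1.1]{NS18} showed the same for finite algebras, using Moore's modification \cite{Moo15} of McKenzie's algebras $\A(\mathcal{T})$. In their family a variety is standard precisely when it has FDSC, and this happens precisely when a given Turing machine halts. Their theorem is therefore compatible with a recursively enumerable answer to Johnstone's question. Our proof does not use the algebras $\A(\mathcal{T})$. It does borrow two ideas of McKenzie \cite{McK96}, namely flat semilattices and the coding of an infinite path inside a power of a finite algebra; see also Willard \cite{Wil96} and \cite[Example~7.7]{CDFJ04}. The point we add is that continuity on a compact space makes infinitely many counts finite without bounding any of them, and that a single finite algebra can use this to enforce a recurrence condition on an infinite word. The word ``standard'' is also used in \cite{CDFJ04} for the topological quasivariety generated by a finite algebra. That is a different property, and it is not considered here.

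The paper is arranged as follows. Section~\ref{sec:bounded} introduces ordinal boundedness and compares it with the earlier conditions. Section~\ref{sec:standard} shows that it characterizes standard varieties. In Section~\ref{sec:flat} we turn this characterization into a combinatorial one for varieties generated by flat algebras, and in Section~\ref{sec:finite} we deduce the main theorem. Section~\ref{sec:based} treats finitely based varieties. Section~\ref{sec:applications} contains the applications to rings and coalgebras.

\section{Ordinal boundedness}\label{sec:bounded}

This section is purely algebraic. Throughout the paper, a signature consists of finitely many operation symbols. A \emph{translation} of an algebra $\A$ is a map $A \to A$ obtained from a basic operation by fixing all arguments but one. For $k \in \N$, let $M_k(\A)$ be the set of all composites of at most $k$ translations, so that $M_0(\A)$ contains only the identity. The union of these sets is the translation monoid $M(\A)$. Recall that an equivalence relation is a congruence if and only if it is preserved by all translations. It \emph{saturates} a set if that set is a union of its classes.

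For $L \subseteq A$ and $k \in \N$ we consider the equivalence relation
\[
\theta_k(L) \defeq \{ (a,b) \in A \times A \mid \forall f \in M_k(\A) \colon \, f(a) \in L \Leftrightarrow f(b) \in L \} .
\]
Let $g_L(k) \in \N \cup \{\infty\}$ be the number of its classes. We call $g_L$ the \emph{growth} of $L$.

\begin{lem}\label{lem:growth}
Let $\A$ be an algebra, $L \subseteq A$ and $k \in \N$.
\begin{enumerate}
\item The relation $\theta_{k+1}(L)$ consists of those $(a,b) \in \theta_k(L)$ for which $(t(a),t(b)) \in \theta_k(L)$ for every translation $t$.
\item If $\theta_k(L) = \theta_{k+1}(L)$, then $\theta_k(L)$ is a congruence and $\theta_l(L) = \theta_k(L)$ for all $l \geq k$.
\item Every congruence saturating $L$ is contained in $\theta_k(L)$.
\item If $\pi \colon \B \to \A$ is a surjective homomorphism, then $\pi^{-1}(L)$ and $L$ have the same growth.
\end{enumerate}
\end{lem}

\begin{proof}
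Every member of $M_{k+1}(\A)$ lies in $M_k(\A)$ or has the form $f \circ t$ with $f \in M_k(\A)$ and $t$ a translation. This gives (1), and (2) follows from (1). Statement (3) holds because congruences are preserved by $M(\A)$. For (4), note that the members of $M_k(\B)$ induce exactly the members of $M_k(\A)$, so that $\theta_k(\pi^{-1}(L)) = (\pi \times \pi)^{-1}(\theta_k(L))$.
\end{proof}

Suppose that all values of $g_L$ are finite. By the lemma there are two cases. Either $g_L$ is eventually constant, which happens if and only if some congruence of finite index saturates $L$, or $g_L$ is strictly increasing. In the second case we call $L$ \emph{wild}.

\begin{definition}\label{def:bounded}
The \emph{growth tree} $T(\V)$ of a variety $\V$ is the set of all strictly increasing finite sequences of integers of the form $(g_L(0),\ldots,g_L(k-1))$, where $k \in \N$ and $L$ is a subset of an algebra in $\V$. We say that $\V$ is \emph{bounded by an ordinal $\alpha$} if there is a map from $T(\V)$ to the ordinals $\leq \alpha$ that strictly decreases whenever a sequence is extended. The least such $\alpha$ is the \emph{rank} of $\V$.
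\end{definition}

Thus $\V$ is bounded by some ordinal if and only if $T(\V)$ has no infinite branch.

\begin{remark}\label{rem:finite}
The earlier conditions give finite rank. If every $\A \in \V$ is affinely bounded by $m$ in the sense of \cite{SZ17}, then $M(\A) = M_m(\A)$, so $\V$ is bounded by $m+1$. The same bound holds if the syntactic congruences of $\V$ are determined, in the sense of \cite{CDFJ04}, by finitely many terms of height at most $m$. Indeed, replacing one occurrence of the distinguished variable at a time shows that these terms cannot separate a pair in $\theta_m(L)$, so that $\theta_m(L)$ is the syntactic congruence of $L$.
\end{remark}

The following example shows how infinite ranks arise.

\begin{exmpl}
Let $\V$ be the variety of groupoids satisfying $(xy)z = (xz)y$, $(xy)y = xy$ and $x(yz) = xy$. Put $\ell_c(x) \defeq cx$ and $r_c(x) \defeq xc$. The maps $r_c$ are commuting idempotents, and every member of the translation monoid is a constant, a map $\ell_c$, or a composite of maps $r_c$. Suppose that $m \defeq g_L(1)$ is finite. If $(c,c') \in \theta_1(L)$, then $r_c^{-1}(L) = r_{c'}^{-1}(L)$. Any factor of a composite $f$ of maps $r_c$ can be moved to the outside and replaced by a fixed representative of its $\theta_1(L)$-class without changing $f^{-1}(L)$. After deleting repetitions, at most $m$ factors remain. Hence $\theta_m(L)$ is a congruence, and $\V$ is bounded by $\omega + 1$.

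On the other hand, let $J \defeq \{1,\ldots,n\}$ and multiply pairs consisting of an element and a subset of $J$ by $(i,U)(j,W) \defeq (i,U \cup \{j\})$. This gives a finite member of $\V$. For $L \defeq \{(1,J)\}$, it takes $n-1$ translations to separate $(1,\varnothing)$ from $(1,\{2\})$. So the rank of $\V$ is infinite.
\end{exmpl}

\section{Standard varieties}\label{sec:standard}

We now bring in the topology. By a \emph{Stone algebra} we mean a topological algebra whose carrier is a Stone space. It is profinite if and only if its open congruences separate points. The next lemma is a reformulation of the equicontinuity criterion in \cite{SZ17}; compare also \cite{AGK23}.

\begin{lem}\label{lem:stone}
Let $\A$ be a Stone algebra and let $L \subseteq A$ be clopen. Then $\theta_k(L)$ is open and has finite index for every $k \in \N$. If $L$ is not wild, then it is saturated by an open congruence. If $\A$ is profinite, then $L$ is not wild.
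\end{lem}

\begin{proof}
Clearly $\theta_0(L)$ is open. The translations form finitely many continuous families, each parametrized by a compact power of $A$. Hence, by Lemma~\ref{lem:growth}(1) and the tube lemma, $\theta_{k+1}(L)$ is open whenever $\theta_k(L)$ is. Open equivalence relations on a compact space have finite index. If $L$ is not wild, then some $\theta_k(L)$ is a congruence. Finally, if $\A$ is profinite, then by compactness a finite intersection of open congruences saturates $L$, and $g_L$ is bounded by Lemma~\ref{lem:growth}(3).
\end{proof}

\begin{thm}\label{thm:criterion}
For a variety $\V$ of finite signature the following are equivalent:
\begin{enumerate}
\item $\V$ is standard.
\item No algebra in $\V$ has a wild subset.
\item $\V$ is bounded by some ordinal.
\item For every $b \colon \N \to \N$ there is $m \in \N$ with the following property: if $\A \in \V$ and $L \subseteq A$ satisfy $g_L(k) \leq b(k)$ for all $k \leq m+1$, then $\theta_m(L)$ is a congruence.
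\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). Suppose that $L$ is a wild subset of $\A \in \V$. The projective limit $\hat{A}$ of the finite sets $A/\theta_k(L)$ is a Stone space, and the natural map $\iota \colon A \to \hat{A}$ has dense image. Changing one argument at a time, we see from Lemma~\ref{lem:growth}(1) that each basic operation sends tuples related by $\theta_{k+1}(L)$ to elements related by $\theta_k(L)$. So it induces a continuous operation on $\hat{A}$, and $\iota$ becomes a homomorphism. The resulting Stone algebra lies in $\V$, because identities pass from a dense subalgebra to its closure. Moreover, $L = \iota^{-1}(\hat{L})$ for a clopen set $\hat{L}$. If this algebra were profinite, a congruence of finite index would saturate $\hat{L}$, and its preimage would saturate $L$. This is impossible, as $L$ is wild.

(2)$\Longrightarrow$(1). By Lemma~\ref{lem:stone}, every clopen subset of a Stone algebra in $\V$ is saturated by an open congruence. Hence the open congruences separate points.

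(2)$\Longrightarrow$(3). Suppose that $(n_k)_{k \in \N}$ is an infinite branch of $T(\V)$. Since the signature is finite, the statement $g_L(k) = n_k$ is a first-order sentence in the language with an additional predicate for $L$. Any finitely many of these sentences are consistent with the identities of $\V$. By the compactness theorem they all hold in one algebra of $\V$, and this gives a wild subset.

(3)$\Longrightarrow$(4). The sequences in $T(\V)$ that are bounded termwise by $b$ form a finitely branching tree without an infinite branch. By K\H{o}nig's lemma their lengths are at most $m+1$ for some $m$. If $L$ is as in (4), then $(g_L(0),\ldots,g_L(m+1))$ is not strictly increasing, and Lemma~\ref{lem:growth}(2) applies.

(4)$\Longrightarrow$(2). A wild subset $L$ violates (4) for $b \defeq g_L$.
\end{proof}

For the analytical hierarchy we refer to \cite{Rog67,Sac90}. A set of natural numbers is $\Pi^1_1$ if it is defined by one universal quantifier over functions $\N \to \N$ followed by an arithmetical condition, and it is $\Sigma^1_1$ if its complement is $\Pi^1_1$. Completeness refers to computable many-one reductions. Arithmetical and hyperarithmetical sets are $\Sigma^1_1$, while a $\Pi^1_1$-complete set is not. Finite algebras are coded by their operation tables, and $\V(\A)$ denotes the variety generated by $\A$.

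\begin{cor}\label{cor:upper}
Let a variety $\V$ be given by a finite generating algebra or by a recursively enumerable set of identities. Then $T(\V)$ is arithmetical and standardness of $\V$ is a $\Pi^1_1$ property, uniformly in these data.
\end{cor}

\begin{proof}
The identities of a finite algebra can be enumerated effectively. A strictly increasing sequence $(n_0,\ldots,n_{k-1})$ lies in $T(\V)$ if and only if the identities are consistent with the sentences $g_L(i) = n_i$ for $i<k$. This is a $\Pi^0_1$ condition. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\section{Flat algebras}\label{sec:flat}

The aim of this section is to describe wild subsets explicitly in a special class of varieties. Let $\PP$ be a finite partial algebra all of whose operations have positive arity. The \emph{flat algebra} $\PP^\flat$ has carrier $P \cup \{0\}$, where $0 \notin P$. Its operations are those of $\PP$, given the value $0$ wherever they were undefined, together with the semilattice operation
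\[
x \wedge y \defeq \begin{cases} x & \text{if } x = y, \\ 0 & \text{otherwise.} \end{cases}
\]

Let $I$ be a non-empty set. An operation of $\PP$ is defined at a tuple of elements of $P^I$ if it is defined in every coordinate. A subset $S \subseteq P^I$ is \emph{closed} if it contains all values of the partial operations at arguments from $S$. If $q = f(q_1,\ldots,q_n)$ for an operation $f$ of $\PP$ and $q_1,\ldots,q_n \in S$, then we call each $q_j$ a \emph{factor} of $q$ in $S$. The \emph{divisors} of $p \in S$ are $p$ itself, its factors, their factors, and so on.

\begin{definition}
An element of a closed set is \emph{critical} if it has infinitely many divisors and each of these has only finitely many factors.
\end{definition}

\begin{lem}\label{lem:critical}
Let $\C$ be a subalgebra of $(\PP^\flat)^I$ and let $p$ be an element of the closed set $S \defeq C \cap P^I$. Then $\{p\}$ is wild in $\C$ if and only if $p$ is critical in $S$.
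\end{lem}

\begin{proof}
Let $D_k$ be the set of divisors reached from $p$ by passing to a factor at most $k$ times. We claim that
\[
g_{\{p\}}(k) \leq |D_k| + 1 \qquad \text{and} \qquad |D_k| \leq g_{\{p\}}(2k) .
\]
If $t$ is a translation of $\C$ and $t(x) \in S$, then $x \in S$, and $x$ is either equal to $t(x)$ or a factor of it. Hence $f^{-1}(p) \subseteq D_k$ for all $f \in M_k(\C)$. So $C \setminus D_k$ lies in a single class of $\theta_k(\{p\})$, which proves the first inequality.

Next, let $q = f(q_1,\ldots,q_n)$ in $S$. If $x \neq q_j$, then $x \wedge q_j$ has a zero coordinate. Therefore $q_j$ is the only preimage of $q$ under the map
\[
x \mapsto f(q_1,\ldots,q_{j-1},x \wedge q_j,q_{j+1},\ldots,q_n),
\]
which belongs to $M_2(\C)$. By induction, every element of $D_k$ is the only preimage of $p$ under some member of $M_{2k}(\C)$. This proves the second inequality.

It follows that $\{p\}$ is wild if and only if all $D_k$ are finite and their union is infinite, that is, if and only if $p$ is critical.
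\end{proof}

\begin{prop}\label{prop:flat}
The variety $\V(\PP^\flat)$ is standard if and only if no closed subset of a power of $\PP$ has a critical element.
\end{prop}

\begin{proof}
($\Longrightarrow$) Let $p$ be critical in a closed set $S \subseteq P^I$. Adding to $S$ all tuples that have a zero coordinate, we obtain a subalgebra of $(\PP^\flat)^I$. By Lemma~\ref{lem:critical} it has a wild subset, so the variety is not standard by Theorem~\ref{thm:criterion}.

($\Longleftarrow$) Let $\B$ be a Stone algebra in $\V(\PP^\flat)$ which is not profinite. The semilattice $(B,\wedge)$ is profinite by Numakura's theorem \cite{Num57}. Taking preimages of principal filters in its finite quotients, we see that the clopen filters separate the points of $B$. By Lemma~\ref{lem:stone}, one of these filters is wild. Write $\B$ as a homomorphic image of a subalgebra $\C$ of a power $(\PP^\flat)^J$, and let $L \subseteq C$ be the preimage of this filter. Then $L$ is a filter, and it is wild by Lemma~\ref{lem:growth}(4). In particular $\varnothing \neq L \neq C$, so $L$ does not contain the zero tuple.

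Consequently the sets $\supp c \defeq \{ j \in J \mid c_j \neq 0 \}$ with $c \in L$ form a base of a proper filter on $J$. Let $I$ be the set of all ultrafilters extending it. As $\PP^\flat$ is finite, taking limits along these ultrafilters defines a homomorphism $h \colon \C \to (\PP^\flat)^I$, and $h(L) \subseteq P^I$. For $c,c' \in L$ we have $h(c) \wedge h(c') = h(c \wedge c') \in P^I$, whence $h(c) = h(c')$. Thus $h(L) = \{p\}$ for some $p \in P^I$.

We show that $L = h^{-1}(p)$. Let $h(x) = p$ and choose $c \in L$. Then $h(x \wedge c) = p$, so $\supp(x \wedge c)$ belongs to every ultrafilter in $I$. Hence it contains $\supp c'$ for some $c' \in L$. On $\supp c'$ the tuples $x$ and $c$ agree, so $c \wedge c' \leq x$, and therefore $x \in L$.

By Lemma~\ref{lem:growth}(4), the set $\{p\}$ is wild in $h(\C)$. By Lemma~\ref{lem:critical}, the element $p$ is critical in $h(C) \cap P^I$.
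\end{proof}

\section{Finitely generated varieties}\label{sec:finite}

In this section we prove the main theorem. We first isolate a $\Pi^1_1$-hard problem about infinite words and then encode it in a finite partial algebra.

An \emph{infinite chain} of a relation $R \subseteq \N \times \N$ is a sequence $(n_i)_{i \in \N}$ with $(n_i,n_{i+1}) \in R$ for all $i$. Kleene's normal form theorem \cite[Chapter~16]{Rog67} provides a uniformly primitive recursive family of trees for which well-foundedness is $\Pi^1_1$-complete. Code finite sequences by numbers so that extensions receive larger codes, and pass to the child relations of these trees. This gives a uniformly primitive recursive family of relations $R_e \subseteq \{ (m,n) \mid m<n \}$ such that
\begin{equation}\label{eq:complete}
\{ e \in \N \mid R_e \text{ has no infinite chain} \} \quad \text{is $\Pi^1_1$-complete.}
\end{equation}

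We fix the alphabet $\Gamma \defeq \{a,b,\#\}$. The devices in the next definition are automata with two heads, which start at a common position of an infinite word and move to the left.

\begin{definition}\label{def:detector}
A \emph{detector} $\mathcal{D} = (Z,z_0,\delta,F)$ consists of a finite set $Z$, an element $z_0 \in Z$, a map $\delta \colon Z \times \Gamma \times \{1,2\} \to Z$ and a subset $F \subseteq Z$. Given a word $X = X_0X_1\ldots \in \Gamma^{\N}$, the \emph{reachable} elements of $Z \times \N \times \N$ are generated by the following rules:
\begin{enumerate}
\item $(z_0,m,m)$ is reachable for every $m \in \N$.
\item If $(z,i+1,j)$ is reachable, then so is $(\delta(z,X_i,1),i,j)$.
\item If $(z,i,j+1)$ is reachable, then so is $(\delta(z,X_j,2),i,j)$.
\end{enumerate}
The word $X$ is \emph{admissible} for $\mathcal{D}$ if it contains $\#$ infinitely often and no reachable $(z,i,j)$ has $z \in F$.
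\end{definition}

The proof of the following lemma uses the well-known link between unbounded nondeterminism and $\Pi^1_1$-completeness; compare \cite{AP86,KL10}.

\begin{lem}\label{lem:detector}
From $e \in \N$ one can compute a detector which has an admissible word if and only if $R_e$ has an infinite chain.
\end{lem}

\begin{proof}
We use machines with finitely many registers, each holding a natural number, and finitely many numbered lines. A line may increment a register, test a register and decrement it if it is positive, store an arbitrary number in a register, or halt. Each line other than a halting one specifies the next line, which in the case of a test depends on the outcome.

Consider the following machine with two distinguished registers $x$ and $y$. Line~$0$ stores an arbitrary number in $y$. Then a program initializes its work registers and decides whether $(x,y) \in R_e$. If so, the machine copies $y$ to $x$ and returns to line~$0$; otherwise it halts. Since $R_e$ is primitive recursive, the part after line~$0$ can be written as a loop program \cite{MR67}, in which every loop is controlled by a counter that its body does not change. Such a program terminates when started at any line with any register contents. So every infinite run, whatever its initial configuration, visits line~$0$ infinitely often, and the values of $x$ at these visits form a chain of $R_e$. Conversely, every infinite chain gives an infinite run.

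Encode the configuration with line $s$ and register contents $c_1,\ldots,c_d$ by the word $a^{c_d}b \ldots a^{c_1}ba^s$. Call a pair $(w,w')$ of words over $\{a,b\}$ \emph{faulty} unless $w$ and $w'$ encode successive configurations. Faulty pairs are recognized by a nondeterministic finite automaton with two heads that read $w$ and $w'$ from right to left. Indeed, it can check that one of the words is not a code, or that $w$ has a halting line. In the remaining case, the line of $w$ and the outcome of its test, if any, prescribe the next line. They also prescribe a change by $-1$, $0$ or $1$ for each register that does not receive an arbitrary value. The automaton guesses the outcome of the test and an entry in which $w'$ violates this prescription. It skips to that entry in both words and compares the exponents by moving the heads in step. It verifies the guessed outcome when it passes the tested register in $w$.

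Now let both heads start at the same position of an infinite word. The second head reads $\#$. The first head reads $\#$, then some word over $\{a,b\}$, and then $\#$ again. After that the above automaton is run on the two words lying to the left of the heads, and finally each head reads $\#$. This procedure can accept if and only if the infinite word has a segment $\# w \# w' \#$ with $(w,w')$ faulty. It is a nondeterministic automaton over the alphabet $\Gamma \times \{1,2\}$, where $(\gamma,i)$ means that head $i$ moves left across the symbol $\gamma$. The subset construction turns it into a detector.

A word is admissible for this detector if and only if it contains $\#$ infinitely often and the blocks between consecutive occurrences of $\#$ encode an infinite run.
\end{proof}

Let $\mathcal{D} = (Z,z_0,\delta,F)$ be a detector. Put $\Lambda \defeq \Gamma \times \{1,2,3\}$. For $\gamma \in \Gamma$ and $x,y \in \Lambda$ we write $x \to_\gamma y$ if $x = (\gamma,i)$ and $y = (\gamma',j)$ for some $\gamma' \in \Gamma$ and some
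\[
(i,j) \in \{ (1,1),\, (2,1),\, (3,2),\, (3,3) \} .
\]
The partial algebra $\PP(\mathcal{D})$ has as its carrier the disjoint union of $\Lambda$, $\Lambda \times \Lambda$ and $Z \times \Lambda \times \Lambda$. We call the elements of these three sets \emph{cells}, \emph{pairs} and \emph{triples}. For $\gamma \in \Gamma$, $z \in Z$ and $x,x',y,y' \in \Lambda$, its operations are given by
\begin{align*}
\op{next}_\gamma(x,y) &\defeq x && \text{if } x \to_\gamma y, \\
\op{pair}(x) &\defeq (x,x), \\
\op{grow}_\gamma((x,y),x') &\defeq (x',y) && \text{if } x' \to_\gamma x \text{ and } \gamma \neq \#, \\
\op{first}((x,y)) &\defeq x, \\
\op{start}(x) &\defeq (z_0,x,x), \\
\op{move}^1_\gamma((z,x,y),x') &\defeq (\delta(z,\gamma,1),x',y) && \text{if } x' \to_\gamma x, \\
\op{move}^2_\gamma((z,x,y),y') &\defeq (\delta(z,\gamma,2),x,y') && \text{if } y' \to_\gamma y, \\
\op{alarm}((z,x,y),x') &\defeq x && \text{if } z \in F,
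\end{align*}
and they are undefined in all other cases. The signature does not depend on $\mathcal{D}$.

The pairs serve to give a cell infinitely many factors if no $\#$ follows it. The triples simulate the detector, and $\op{alarm}$ turns every cell into a factor as soon as the detector accepts.

An element of a power of $\PP(\mathcal{D})$ is called a cell, a pair or a triple if all its coordinates are. Every argument and every value of an operation is of one of these three kinds. We identify pairs and triples in $P^I$ with elements of $\Lambda^I \times \Lambda^I$ and $Z^I \times \Lambda^I \times \Lambda^I$, we regard elements of $Z$ as constant tuples, and we read $\to_\gamma$ coordinatewise. Note that the components of a pair or triple in a closed set need not belong to that set.

\begin{lem}\label{lem:forward}
If $\mathcal{D}$ has an admissible word, then some closed subset of a power of $\PP(\mathcal{D})$ has a critical element.
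\end{lem}

\begin{proof}
Let $X$ be admissible. Define pairwise distinct cells $x_n \in \Lambda^{\N}$ by
\[
x_n(i) \defeq \begin{cases} (X_n,1) & \text{if } i<n, \\ (X_n,2) & \text{if } i=n, \\ (X_n,3) & \text{if } i>n. \end{cases}
\]
Then $x_n \to_\gamma x_m$ holds if and only if $\gamma = X_n$ and $m = n+1$. Indeed, the relation forces $m>n$ in coordinate $n$ and $m \leq n+1$ in coordinate $n+1$, and the converse is immediate.

Let $S$ consist of the cells $x_n$, the pairs $(x_i,x_j)$ such that $i \leq j$ and $\#$ does not occur in $X_i \ldots X_{j-1}$, and the triples $(z,x_i,x_j)$ such that $(z,i,j)$ is reachable. This set is closed, and $\op{alarm}$ is nowhere defined on it because $X$ is admissible. The factors of $x_n$ are $x_n$, $x_{n+1}$ and the pairs $(x_n,x_j) \in S$. There are only finitely many such pairs, since $\#$ occurs infinitely often in $X$. The factors of a pair $(x_i,x_j)$ are among $x_i$ and $(x_{i+1},x_j)$. Hence every divisor of $x_0$ has finitely many factors. As every $x_n$ is a divisor of $x_0$, this element is critical.\end{proof}

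\begin{lem}\label{lem:backward}
If some closed subset of a power of $\PP(\mathcal{D})$ has a critical element, then $\mathcal{D}$ has an admissible word.
\end{lem}

\begin{proof}
Let $p$ be critical in a closed set $S \subseteq P^I$, and let $Y$ be the set of all cells that are divisors of $p$.

\emph{Step 1: $Y$ is infinite.} By K\H{o}nig's lemma there are pairwise distinct divisors $q_0,q_1,\ldots$ of $p$ such that each $q_{n+1}$ is a factor of $q_n$. Assume that $Y$ is finite. After discarding an initial segment, no $q_n$ is a cell. Every operation has at most one argument that is not a cell. So $q_n$ is the value of an operation whose arguments are $q_{n+1}$ and possibly an element of $Y$. Hence $q_0,\ldots,q_N$ all lie in the subalgebra of $(\PP(\mathcal{D})^\flat)^I$ generated by $Y \cup \{q_N\}$. This subalgebra is an image of the free algebra of $\V(\PP(\mathcal{D})^\flat)$ on $|Y|+1$ generators, which is finite and independent of $N$. For large $N$ this is a contradiction.

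\emph{Step 2: no element of $Y$ is a value of $\op{alarm}$ at arguments from $S$.} The second argument of $\op{alarm}$ can be any cell without affecting the value. So such an element would have every cell of $S$ as a factor, and there are infinitely many of these by Step~1.

\emph{Step 3: $Y$ contains an infinite path.} Make $Y$ a directed graph by drawing an edge from $x$ to $y$ if $x \to_\gamma y$ for some $\gamma \in \Gamma$. In this case $y$ is a factor of $x = \op{next}_\gamma(x,y)$, so every vertex has finite out-degree. Let the \emph{heads} of a cell $x$, of a pair $(x,y)$ and of a triple $(z,x,y)$ be the elements of $\{x\}$, $\{x\}$ and $\{x,y\}$, respectively.

Let $q$ be a divisor of $p$ and let $q'$ be a factor of $q$. We claim that every head of $q'$ lying in $Y$ either is a head of $q$ or is the end of an edge that starts at a head of $q$ lying in $Y$. By Step~2 we need not consider $\op{alarm}$. For $\op{next}_\gamma$, $\op{pair}$, $\op{first}$ and $\op{start}$ the claim is immediate. Let $q = \op{move}^1_\gamma((z,x,y),x')$. Then the cell $x'$ is both a factor and a head of $q$, and so it lies in $Y$. The heads of the other factor are $y$, which is a head of $q$, and $x$, for which $x' \to_\gamma x$. The operations $\op{move}^2_\gamma$ and $\op{grow}_\gamma$ are treated in the same way.

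By induction, every vertex of $Y$ can be reached from one of the at most two heads of $p$ that lie in $Y$. By Step~1 and K\H{o}nig's lemma, there are pairwise distinct $x_0,x_1,\ldots \in Y$ and a word $X \in \Gamma^{\N}$ such that $x_n \to_{X_n} x_{n+1}$ for all $n \in \N$.

\emph{Step 4: $X$ is admissible.} Assume that $X_i \neq \#$ for all $i \geq n$. Applying $\op{pair}$ to $x_m$ and then the operations $\op{grow}_{X_i}$ for $i = m-1,\ldots,n$, we find that $(x_n,x_m) \in S$ for every $m \geq n$. These pairs are distinct, and all of them are factors of $x_n$ by means of $\op{first}$. This contradicts the choice of $p$. So $\#$ occurs infinitely often.

Finally, $S$ is closed under $\op{start}$, $\op{move}^1_\gamma$ and $\op{move}^2_\gamma$. By induction along the rules of Definition~\ref{def:detector}, it contains $(z,x_i,x_j)$ whenever $(z,i,j)$ is reachable. If $z \in F$, then $x_i = \op{alarm}((z,x_i,x_j),x_0)$, contrary to Step~2.
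\end{proof}

We arrive at the main result.

\begin{thm}\label{thm:main}
The set of finite algebras of finite signature that generate a standard variety is $\Pi^1_1$-complete. This remains true for the flat algebras of one fixed signature consisting of unary and binary operations.
\end{thm}

\begin{proof}
The set is $\Pi^1_1$ by Corollary~\ref{cor:upper}. Given $e \in \N$, compute the detector $\mathcal{D}$ of Lemma~\ref{lem:detector} and the finite algebra $\PP(\mathcal{D})^\flat$. By Proposition~\ref{prop:flat} and Lemmas~\ref{lem:forward} and~\ref{lem:backward}, this algebra generates a standard variety if and only if $\mathcal{D}$ has no admissible word, that is, if and only if $R_e$ has no infinite chain. Now apply~\eqref{eq:complete}.
\end{proof}

The theorem shows that the ordinals in Theorem~\ref{thm:criterion} cannot be dispensed with.

\begin{cor}\label{cor:hierarchy}
The following hold:
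\begin{enumerate}
\item Let $\mathcal{K}$ be a $\Sigma^1_1$ set, for instance an arithmetical set, of finite algebras that generate standard varieties. Then a single recursive ordinal bounds $\V(\A)$ for all $\A \in \mathcal{K}$.
\item For every recursive ordinal $\alpha$ there is a finite algebra which generates a standard variety of rank greater than $\alpha$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Corollary~\ref{cor:upper} and Theorem~\ref{thm:criterion}, the disjoint union of the trees $T(\V(\A))$ with $\A \in \mathcal{K}$ is a well-founded $\Sigma^1_1$ relation on a set of numerical codes. By Spector's boundedness theorem, every such relation has recursive height \cite{Sac90}.

(2) Otherwise $\V(\A)$ would be standard if and only if there is a strictly decreasing map from $T(\V(\A))$ to a fixed recursive well-order of type $\alpha+1$. This is a $\Sigma^1_1$ condition on $\A$, which contradicts Theorem~\ref{thm:main}.
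\end{proof}

By Remark~\ref{rem:finite}, affine boundedness and FDSC account only for finite levels of this hierarchy.

\section{Finitely based varieties}\label{sec:based}

We turn to the other finite way of presenting a variety. Here a short argument suffices, and it applies to expansions of Boolean algebras, whose congruences are both permutable and distributive. We use the following theorem of Harel \cite{Har85}. Given a finite set $T$ of tiles with horizontal and vertical matching relations and a tile $t_0 \in T$, it is $\Sigma^1_1$-complete to decide whether there is a \emph{recurring} tiling, that is, a tiling of $\N \times \N$ in which $t_0$ occurs infinitely often in the column $\{0\} \times \N$.

\begin{thm}\label{thm:based}
The set of finite systems of identities that define a standard variety is $\Pi^1_1$-complete. This remains true for varieties of Boolean algebras with additional constants and unary operations.
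\end{thm}

\begin{proof}
The upper bound is Corollary~\ref{cor:upper}. Given $T$ and $t_0$, expand Boolean algebras by constants $c$ and $c_t$ $(t \in T)$ and by unary operations $h,v,r,u,w$. Write $+$ for the symmetric difference and put $k \defeq c \wedge \neg c_{t_0}$. Let $\V$ be defined by finitely many identities expressing the following:
\begin{enumerate}
\item The maps $h$, $v$, $r$ are Boolean endomorphisms, and $h \circ v = v \circ h$.
\item The elements $c_t$ are pairwise disjoint with join $1$. Moreover, $c_s \wedge h(c_t) = 0$ if $t$ may not be placed to the right of $s$, and $c_s \wedge v(c_t) = 0$ if $t$ may not be placed above $s$.
\item $r(c) = 1$ and $c \leq v(c)$.
\item $u(0) = 0$, \ $u(x) = x \vee (k \wedge v(u(x)))$, \ and \ $w(x) = x + (k \wedge v(w(x)))$.
\end{enumerate}
We show that $\V$ is standard if and only if there is no recurring tiling.

Suppose that a recurring tiling is given. On $\{0,1\}^{\N \times \N}$ let $c$ indicate the column $\{0\} \times \N$, let $c_t$ indicate the positions of $t$, and put
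\[
h(x)(i,j) \defeq x(i+1,j), \qquad v(x)(i,j) \defeq x(i,j+1), \qquad r(x)(i,j) \defeq x(0,0).
\]
For each $(i,j)$ there is a least $j' \geq j$ with $k(i,j') = 0$. Let $u(x)(i,j)$ be the join and $w(x)(i,j)$ the sum of $x(i,j),\ldots,x(i,j')$. All these operations are continuous and satisfy (1)--(4). The clopen set $\{ x \mid x(0,0) = 1 \}$ has infinitely many preimages under the powers of $h$, so it is wild. By Lemma~\ref{lem:stone} this Stone algebra is not profinite.

Conversely, let $\B \in \V$ be a Stone algebra with more than one element. Its Boolean reduct is profinite \cite{Anz43}, so there is a continuous Boolean homomorphism $\phi \colon B \to \{0,1\}$. Put $\phi_{ij} \defeq \phi \circ r \circ h^i \circ v^j$, and place at $(i,j)$ the unique tile $t$ with $\phi_{ij}(c_t) = 1$. By (1) and (2) this is a tiling. Assume that it is not recurring, and write $\psi_j \defeq \phi_{0j}$. By (3) there is $j_0$ such that $\psi_j(k) = 1$ for all $j \geq j_0$. For these $j$, (4) gives
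\[
\psi_j(u(x)) = \psi_j(x) \vee \psi_{j+1}(u(x)), \qquad \psi_j(w(x)) = \psi_j(x) + \psi_{j+1}(w(x)) .
\]
By the first equation, all $\psi_j$ with $j \geq j_0$ vanish on the neighbourhood $\{ x \mid \psi_{j_0}(u(x)) = 0 \}$ of $0$. They therefore factor through one finite Boolean quotient, and only finitely many of them are distinct. Choose $j_0 \leq l<m$ such that $\psi_l = \psi_m$ and $\psi_l,\ldots,\psi_{m-1}$ are distinct. The second equation yields $\psi_l + \ldots + \psi_{m-1} = 0$. This is absurd, because distinct homomorphisms onto $\{0,1\}$ are linearly independent. Hence, if there is no recurring tiling, every Stone algebra in $\V$ is trivial and thus profinite.
\end{proof}

\section{Applications}\label{sec:applications}

We finally show that the same phenomenon appears as soon as associativity is dropped from Anzai's theorem. Let $K$ be a discrete field. By a \emph{$K$-algebra} we mean a vector space with one bilinear product. A topological $K$-algebra is \emph{linearly compact} if its underlying topological vector space is a power of $K$. We say that it is \emph{profinite-dimensional} if its open ideals form a neighbourhood base at $0$.

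For $K = \mathbb{F}_p$, Pontryagin duality shows that the linearly compact algebras are exactly the Stone algebras, and that profinite-dimensional means profinite. For general $K$, the linearly compact algebras are the duals of the (not necessarily coassociative) coalgebras. The dual is profinite-dimensional if and only if the coalgebra is \emph{locally finite}, that is, a union of finite-dimensional subcoalgebras. A coalgebra is said to belong to a variety if its dual does.

Put $\ell_x(u) \defeq xu$ and $r_x(u) \defeq ux$. For a relation $R \subseteq \{ (m,n) \in \N \times \N \mid m<n \}$, let $\W_K(R)$ be the variety of $K$-algebras defined by
\begin{align}
(xy)(zw) &= 0, \label{eq:w1} \\
r_x r_x (yz) &= 0, \label{eq:w2} \\
\ell_x \, r_{y_1} \cdots r_{y_m} \, \ell_{x'} \, r_{z_1} \cdots r_{z_n} \, \ell_{x''} (yz) &= 0 \qquad \text{for all } (m,n) \notin R . \label{eq:w3}
\end{align}
Let $A^2$ denote the span of all products in an algebra $A$ of this variety. By \eqref{eq:w2}, the expression $r_{y_1} \cdots r_{y_m}(u)$ is alternating in $y_1,\ldots,y_m$ for every $u \in A^2$.

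\begin{lem}\label{lem:nilpotent}
Every finitely generated algebra in $\W_K(R)$ is nilpotent.
\end{lem}

\begin{proof}
Consider a non-zero monomial of degree at least two in $k$ generators. By \eqref{eq:w1}, it arises from a product of two generators by successive left and right multiplications with generators. By alternation, each run of consecutive right multiplications has length at most $k$. By \eqref{eq:w3}, the lengths of the runs between consecutive left multiplications increase strictly from the outside to the inside. So there are at most $k+1$ such runs, and the degree is bounded in terms of $k$.
\end{proof}

\begin{thm}\label{thm:rings}
All linearly compact algebras in $\W_K(R)$ are profinite-dimensional if and only if $R$ has no infinite chain.
\end{thm}

\begin{proof}
($\Longrightarrow$) Let $(n_i)_{i \in \N}$ be an infinite chain. Let $E_i$ be the exterior algebra of $K^{n_i}$, with unit $1_i$, and let $\tau_i \colon E_i \to K$ be the coefficient of the top-degree monomial. On the linearly compact space $A \defeq K \times \prod_i K^{n_i} \times \prod_i E_i$ define
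\[
(\lambda,v,e)\,(\lambda',v',e') \defeq \bigl( 0,\, 0,\, ( e_i \wedge v'_i + \lambda \, \tau_{i+1}(e'_{i+1}) \, 1_i )_{i \in \N} \bigr) .
\]
Each coordinate of the product depends on finitely many coordinates of the factors, so the product is continuous. The identities \eqref{eq:w1} and \eqref{eq:w2} clearly hold. On $\prod_i E_i$, a right multiplication raises the degree by one within each $E_i$. A left multiplication maps the top degree of $E_{i+1}$ to degree zero in $E_i$ and annihilates everything else. Hence the left-hand side of \eqref{eq:w3} vanishes unless $(m,n) = (n_i,n_{i+1})$ for some $i$. Thus $A \in \W_K(R)$.

Applying $n_{i+1}$ suitable right multiplications and one left multiplication to $1_{i+1}$, we obtain $1_i$. Since the sequence $(1_i)$ converges to $0$, every open ideal contains $1_0$. So $A$ is not profinite-dimensional.

($\Longleftarrow$) Let $A \in \W_K(R)$ be linearly compact. For each continuous functional $\psi$ on $A$ there is an open subspace $U$ with $\psi(UA) = \psi(AU) = 0$. Indeed, continuity at $(0,0)$ gives an open subspace on which the form $\psi(xy)$ vanishes. It has finite codimension, and we shrink it using separate continuity at the elements of a basis of a complement.

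Fix a continuous functional $\phi$. Let $W_j$ be the span of all $\phi \circ t_1 \circ \ldots \circ t_j$, where the $t_i$ are left or right multiplications. By the previous paragraph and induction, each $W_j$ is finite-dimensional. Call a word of length $j$ over $\{\ell,r\}$ \emph{active} if some $\phi \circ t_1 \circ \ldots \circ t_j$, with the types of $t_1,\ldots,t_j$ given by that word, is non-zero on $A^2$. Prefixes of active words are active.

If there are only finitely many active words, then $W_j = 0$ for large $j$. In that case the common kernel of all the spaces $W_j$ is an open ideal contained in $\ker \phi$. If this holds for every $\phi$, then $A$ is profinite-dimensional.

Otherwise, K\H{o}nig's lemma yields an infinite word all of whose prefixes are active. Given $j$, choose an open subspace $U$ with $\psi(AU) = 0$ for all $\psi \in W_j$. For $\psi \in W_j$ and $u \in A^2$, the form $\psi(r_{y_1} \cdots r_{y_m}(u))$ is alternating and vanishes for $y_1 \in U$. It is therefore an alternating form on $A/U$, and it is zero for $m > \dim A/U$. Hence the infinite word contains $\ell$ infinitely often. By \eqref{eq:w3}, the lengths of the runs between consecutive occurrences of $\ell$ form an infinite chain of $R$.
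\end{proof}

In the next statement, equational theories are regarded as points of the Cantor space of all sets of ring identities.

\begin{cor}\label{cor:rings}
Let $p$ be a prime. Standardness is $\Pi^1_1$-complete for varieties of non-associative rings of characteristic $p$ given by recursive sets of identities. The equational theories of the standard varieties of such rings do not form a Borel set. In both statements the hardness is witnessed by locally nilpotent varieties.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:rings}, the variety $\W_{\mathbb{F}_p}(R)$ is standard if and only if $R$ has no infinite chain, and it is locally nilpotent by Lemma~\ref{lem:nilpotent}. The first statement follows from \eqref{eq:complete} and Corollary~\ref{cor:upper}. For the second, note that an identity holds in $\W_{\mathbb{F}_p}(R)$ if and only if it follows from finitely many of the defining identities. So the equational theory is a Borel function of $R$. The relations without an infinite chain do not form a Borel set, since the well-founded trees on $\N$ do not \cite[\S27.A]{Kec95}.
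\end{proof}

The fundamental theorem of coalgebras states that coassociative coalgebras are locally finite. It extends to alternative and Jordan coalgebras \cite{ACM94}, but not to Lie coalgebras \cite{Mic80}. Shestakov asked whether it holds in a variety exactly when that variety admits a locally nilpotent radical; see \cite{SMS21,KUZ22}. A locally nilpotent variety admits this radical trivially, as each of its algebras is its own radical. Taking $R = \{ (m,n) \mid m<n \}$ in Lemma~\ref{lem:nilpotent} and Theorem~\ref{thm:rings}, we therefore obtain a negative answer.

\begin{cor}\label{cor:coalgebras}
Over every field there is a locally nilpotent variety of algebras containing a coalgebra that is not locally finite.
\end{cor}

The varieties $\W_K(R)$ are defined by infinitely many identities. We do not know whether the last two corollaries have analogues for finitely based varieties of rings.

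\begin{thebibliography}{CDFJ04}

\bibitem[ACM94]{ACM94} J.~A.~Anquela, T.~Cort\'es and F.~Montaner, \emph{Nonassociative coalgebras}, Comm. Algebra 22 (1994), 4693--4716.

\bibitem[AGK23]{AGK23} J.~Almeida, H.~Goulet-Ouellet and O.~Kl\'ima, \emph{What makes a Stone topological algebra profinite}, Algebra Universalis 84 (2023); arXiv:2109.07286.

\bibitem[Anz43]{Anz43} H.~Anzai, \emph{On compact topological rings}, Proc. Imp. Acad. Tokyo 19 (1943), 613--615.

\bibitem[AP86]{AP86} K.~R.~Apt and G.~D.~Plotkin, \emph{Countable nondeterminism and random assignment}, J. ACM 33 (1986), 724--767.

\bibitem[CDFJ04]{CDFJ04} D.~M.~Clark, B.~A.~Davey, R.~S.~Freese and M.~Jackson, \emph{Standard topological algebras: syntactic and principal congruences and profiniteness}, Algebra Universalis 52 (2004), 343--376.

\bibitem[Dan36]{vD36} D.~van Dantzig, \emph{Zur topologischen Algebra. III}, Compositio Math. 3 (1936), 408--426.

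\bibitem[Har85]{Har85} D.~Harel, \emph{Recurring dominoes: making the highly undecidable highly understandable}, Ann. Discrete Math. 24 (1985), 51--71.

\bibitem[Jac08]{Jac08} M.~Jackson, \emph{Residual bounds for compact totally disconnected algebras}, Houston J. Math. 34 (2008), 33--67.

\bibitem[Joh82]{Joh82} P.~T.~Johnstone, \emph{Stone Spaces}, Cambridge University Press, 1982.

\bibitem[Kec95]{Kec95} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[KL10]{KL10} D.~Kuske and M.~Lohrey, \emph{Some natural decision problems in automatic graphs}, J. Symbolic Logic 75 (2010), 678--710.

\bibitem[KUZ22]{KUZ22} D.~Kozybaev, U.~Umirbaev and V.~Zhelyabin, \emph{Some examples of nonassociative coalgebras and supercoalgebras}, Linear Algebra Appl. 643 (2022).

\bibitem[McK96]{McK96} R.~McKenzie, \emph{The residual bounds of finite algebras}, and \emph{The residual bound of a finite algebra is not computable}, Internat. J. Algebra Comput. 6 (1996), 1--28 and 29--48.

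\bibitem[Mic80]{Mic80} W.~Michaelis, \emph{Lie coalgebras}, Adv. Math. 38 (1980), 1--54.

\bibitem[Moo15]{Moo15} M.~Moore, \emph{The undecidability of the definability of principal subcongruences}, J. Symbolic Logic 80 (2015), 384--432.

\bibitem[MR67]{MR67} A.~R.~Meyer and D.~M.~Ritchie, \emph{The complexity of loop programs}, Proc. 22nd ACM National Conference (1967), 465--469.

\bibitem[NS18]{NS18} A.~M.~Nurakunov and M.~M.~Stronkowski, \emph{Profiniteness in finitely generated varieties is undecidable}, J. Symbolic Logic 83 (2018), 1566--1578; arXiv:1712.09056.

\bibitem[Num57]{Num57} K.~Numakura, \emph{Theorems on compact totally disconnected semigroups and lattices}, Proc. Amer. Math. Soc. 8 (1957), 623--626.

\bibitem[Rog67]{Rog67} H.~Rogers, \emph{Theory of Recursive Functions and Effective Computability}, McGraw-Hill, 1967.

\bibitem[Sac90]{Sac90} G.~E.~Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

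\bibitem[SMS21]{SMS21} G.~Santos Filho, L.~Murakami and I.~Shestakov, \emph{Locally finite coalgebras and the locally nilpotent radical I}, Linear Algebra Appl. 621 (2021).

\bibitem[SZ17]{SZ17} F.~M.~Schneider and J.~Zumbr\"agel, \emph{Profinite algebras and affine boundedness}, Adv. Math. 305 (2017), 661--681; arXiv:1506.00212.

\bibitem[Wil96]{Wil96} R.~Willard, \emph{On McKenzie's method}, Period. Math. Hungar. 32 (1996), 149--165.

\end{thebibliography}

\end{document}
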